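# Radiating Gravastars with Arbitrary Luminosity: The Exact Energy Threshold for Collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

We study thin-shell gravastars with a Vaidya exterior and shell equation of state $p=w\sigma$, without any ansatz for the emitted flux. We prove that, among all non-negative luminosity histories releasing a given energy, a single burst excites the largest radial oscillation. For a de Sitter interior this gives an exact critical energy $E_c$. No history radiating less than $E_c$ can produce a horizon, whereas an arbitrarily faint train of pulses radiating slightly more can produce a black hole. For a stable static gravastar of mass $m_0$ we obtain $\delta(w)\le E_c/m_0<3/(6+4w)$ with $\delta(w)>0$. The upper constant is sharp, and the lower bound holds even as marginal stability is approached. The comparison with a single burst, and hence nonlinear radial stability, also holds for anti-de Sitter and anisotropic interiors. We determine exactly which shell types admit stable gravastars with de Sitter, anti-de Sitter and negative-pressure Tolman-Matese-Whitman interiors.

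## 1 Introduction

The horizon and singularity of a black hole have motivated a search for other end states of collapse. In the gravastar of Mazur and Mottola [1], a core of vacuum energy is enclosed by a layer of stiff matter. Visser and Wiltshire [2] reduced this layer to one thin shell, whose radius obeys

$$\tfrac12\dot R^2+V(R)=0. \tag{1.1}$$

A minimum of $V$ at zero height is a stable static gravastar, and motion between two zeros of $V$ is a "bounded excursion". Carter [3] extended the analysis to other geometries. For shells with $p=(1-\gamma)\sigma$ around a de Sitter core, Rocha et al. [4] found numerically that both kinds of gravastar occur for $\gamma<1$ and not otherwise. Gáspár and Rácz [5] mapped the stable equilibria and computed how much infalling dust they survive. Anisotropic cores and the energy flux they exchange with the shell were treated in [6, 7].

Emission is harder, because the exterior mass changes and the shell recoils. The junction conditions for radiating shells are classical [8–10], but they leave the luminosity free. Chan et al. [11] fixed it by an ansatz that gives the shell mass the form $M=kR^\eta$, and then applied (1.1). Al-Asy'ari, Akbar and Gunara [12] generalized this ansatz and gave numerical examples with de Sitter, anti-de Sitter (AdS) and Tolman-Matese-Whitman (TMW) interiors. They left two problems open: to find the stable range of $\eta$, and to treat the flux without assumptions. Other work concerns specific mechanisms, such as particle creation during gravastar formation [13] or flux prescriptions for AdS bubbles [14].

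In this paper we address both problems. Our main results are an optimal bound on the motion that holds for every luminosity (Theorem 1), the exact energy that must be radiated before a de Sitter gravastar can collapse (Theorem 2), and bounds on that energy (Theorem 3). We know of no earlier result of this kind for radiating shells. The proofs use coordinates that a sudden burst leaves unchanged, a device analogous to Goh's transformation in control theory [15].

Section 2 treats isotropic interiors, Section 3 treats anisotropic ones, and Section 4 concludes. We set $G=c=1$ and assume spherical symmetry and $\sigma>0$ throughout.

## 2 Isotropic Interior

### 2.1 Gravastar Model for Isotropic Interior Case

The interior and exterior metrics are

$$ds_i^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\bar m(r)}{r},\qquad \bar m=\frac{\lambda r^3}{2}, \tag{2.1}$$

$$ds_e^2=-\Big(1-\frac{2m(u)}{r}\Big)du^2-2\,du\,dr+r^2d\Omega^2. \tag{2.2}$$

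Here $\lambda=1/L^2$ for de Sitter and $\lambda=-1/L^2$ for AdS. The shell has radius $R(\tau)$, proper mass $M=4\pi R^2\sigma$ and pressure $p=w\sigma$, with $w=1-\gamma$. We write

$$\kappa=1+4w,\qquad v=\dot R,\qquad A=\sqrt{f(R)+v^2},\qquad B=\sqrt{1-2m/R+v^2}.$$

On the shell $\dot u=1/(B+v)$. The luminosity measured by comoving observers is $\ell=-m'(u)\dot u^2$, so

$$\dot m=-\ell\,(B+v). \tag{2.3}$$

The null energy condition in the exterior requires $\ell\ge0$. A *history* is any continuous function $\ell(\tau)\ge0$. The energy it delivers to infinity is the decrease of the Bondi mass $m$.

The extrinsic curvature has $K^\theta{}_\theta=A/R$ inside and $B/R$ outside. Its component $K^\tau{}_\tau$ is $(\dot v+f'/2)/A$ inside and $(\dot v+m/R^2+\ell/R)/B$ outside. The junction conditions [8, 10] are therefore

$$M=R(A-B), \tag{2.4}$$

$$8\pi p=\frac{\dot v+m/R^2+\ell/R}{B}-\frac{\dot v+f'/2}{A}-\frac{M}{R^2}. \tag{2.5}$$

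A *state* is a triple $x=(m,R,v)$ with $m>0$ and $\bar m(R)<m<R/2$. On states, $M>0$ and $A>B>|v|$. Thus (2.5) can be solved for $\dot v$, and together with (2.3) it defines a regular system of ordinary differential equations for each history.

Differentiating (2.4) and using (2.3) and (2.5) gives the energy balance

$$\dot M=-\frac{2wMv}{R}-\ell. \tag{2.6}$$

At an instant when $v=0$, equation (2.5) becomes

$$\frac MA\,\dot v=\frac B2\,\mathcal E-\ell,\qquad \mathcal E(R,m)=\kappa(A-B)-\frac1B+\frac{1+8\pi R^2p_r}{A}. \tag{2.7}$$

In $\mathcal E$, the quantities $A$ and $B$ are always evaluated at $v=0$. The interior pressure satisfies $8\pi R^2p_r=-3\lambda R^2=3(A^2-1)$. The term $-\ell$ is the recoil.

By (2.6), the ansatz $M=kR^\eta$ of [11, 12] means $\ell=-(\eta+2w)Mv/R$. Unless $\eta=-2w$, this luminosity changes sign with $v$, and $m$ varies at first order in the displacement. The potential evaluated there at fixed $m$ therefore does not govern the radiating shell. It is the exact potential of a non-radiating shell with $w=-\eta/2$.

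### 2.2 Shell Matter Types and Static Configurations

Static non-radiating solutions are the zeros of $\mathcal E$. We call one *stable* if $\mathcal E_R<0$ and *unstable* if $\mathcal E_R>0$, where subscripts denote partial derivatives. With $h=\kappa+3+2/A^2$,

$$\mathcal E=(\kappa+3)A-\frac2A-\kappa B-\frac1B,\qquad R\,\mathcal E_R=h\Big(A-\frac1A\Big)+\Big(\frac1{B^2}-\kappa\Big)\frac{1-B^2}{2B}. \tag{2.8}$$

The non-radiating content of the next statement agrees with the numerical findings of [4, 5]. We need it with a proof.

**Proposition 1.** Let $\lambda>0$.

(a) If $w\le0$, then for every history $\dot v<0$ whenever $v=0$. The shell can neither remain static nor bounce.

(b) If $w>0$, the static solutions form one sequence, parametrized by $B\in(1/\kappa,1)$. There is $B_*\in(1/\kappa,\kappa^{-1/2})$ such that they are stable for $B>B_*$ and unstable for $B<B_*$. Along the sequence, $m$ increases from $0$ to a maximum $m_*$ at $B_*$ and then decreases to $0$.

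*Proof.* (a) Since $p_r\le0$, $B<A\le1$ and $\kappa\le1$, we have $\mathcal E\le(A-B)\big(\kappa-1/(AB)\big)<0$. Now use (2.7).

(b) The function $(\kappa+3)A-2/A$ is increasing, so $\mathcal E=0$ has a unique positive solution $A(B)$. It satisfies $A>B$ for $B<1$, and $A<1$ exactly when $1/\kappa<B<1$. Then $\lambda R^2=1-A^2$ and $2m=R(1-B^2)$.

For $B\ge\kappa^{-1/2}$, equation (2.8) gives $\mathcal E_R<0$. On $(1/\kappa,\kappa^{-1/2})$ the function $A(B)$ decreases, so both terms of $R\mathcal E_R$ decrease. Their sum is positive as $B\to1/\kappa$, so it has a single zero $B_*$. Finally, $dA/dB=(\kappa-B^{-2})/h$ gives

$$\frac{d\ln m^2}{dB}=\frac{4AB}{h(1-A^2)(1-B^2)}\,R\,\mathcal E_R,$$

and $m\to0$ at both ends. ∎

Part (a) excludes the de Sitter gravastars with dark energy and phantom shells ($\gamma=7/4$ and $\gamma=3$) reported in [12].

For $w>0$ and $m<m_*$, part (b) shows that $\mathcal E(\cdot,m)$ has exactly two zeros. We denote the unstable one by $R_u(m)$ and the stable one by $R_s(m)$, with $R_u<R_s$.

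### 2.3 A First Integral and Bound States

Define $a=m-\tfrac12M(B+v)$. From (2.4) and $M(A+B)=2(m-\bar m)$ we find

$$m-a=\tfrac12M(B+v),\qquad a-\bar m=\tfrac12M(A-v),\qquad R-2a=R(A-v)(B+v). \tag{2.9}$$

As $v$ increases, $(A-v)/(B+v)$ falls from $\infty$ to $0$, with logarithmic derivative $-1/A-1/B$. Hence $a\in(\bar m,m)$ is a smooth decreasing function of $v$, and we may use $(m,R,a)$ as coordinates. Equations (2.9) give

$$M^2=\frac{4R\,(m-a)(a-\bar m)}{R-2a}. \tag{2.10}$$

Now set

$$s=M^2R^{4w}=(m-a)\,\Theta(R,a),\qquad \Theta=\frac{4R^\kappa(a-\bar m)}{R-2a}. \tag{2.11}$$

These functions have three properties.

**(P1)** We have $s=m\,\Theta(R,a)-\alpha(R,a)$ for a smooth function $\alpha$, with $\Theta_a>0$. For every history,

$$\dot s=\Theta\,\dot m. \tag{2.12}$$

Indeed, (2.6) gives $\dot s=-2MR^{4w}\ell$, while $\dot m=-2(m-a)\ell/M$.

**(P2)** At fixed $(m,R)$, the function $s$ is even in $v$. As $|v|$ grows, it decreases strictly from a value $W(R,m)$ to a limit $W_\infty(R,m)$. The derivative $s_a$ has the sign of $v$. This follows from $\partial_vM=-vM/(AB)$. Here $W=R^{\kappa+1}(A-B)^2|_{v=0}$ and $W_\infty=0$.

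**(P3)** $W_R$ is a positive multiple of $\mathcal E$. Differentiation gives $W_R=R^{4w}M\mathcal E$, with $M$ evaluated at $v=0$.

By (2.12), $s_Rv+s_a\dot a=0$. So $\dot a$, like $\dot R$, does not involve $\ell$. An instantaneous burst therefore lowers $m$ at fixed $(R,a)$, and it traces a straight line in the $(m,s)$ plane.

Without radiation, $m$ and $s$ are constant, and the shell moves in a connected component of $\{R:W(R,m)\ge s\}$. We call a state *bound* if this component is a compact interval $[R_1,R_2]$ such that:

- it contains exactly one zero of $\mathcal E$, and that zero is stable;
- $s>W_\infty$ on it.

The free orbit of a bound state is static or periodic. These are the two kinds of gravastar of [2].

For a bound state $x$, let $D(x)$ be the compact set of states $z$ of the same mass with $R(z)\in[R_1,R_2]$ and $s(z)\ge s(x)$. It consists of the free orbit of $x$ and the orbits inside it.

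Either $W$ crosses the level $s$ transversally at $R_1$ and $R_2$, or $R_1=R_2$ is a nondegenerate maximum of $W$. This gives two facts.

**(D1)** Bound states form an open set, all states in $D(x)$ are bound, and $D(x)$ depends continuously on $x$.

**(D2)** Let $z\in D(x)$. If $z'$ and $x'$ are close enough to $z$ and $x$, have equal masses, and satisfy $s(z')\ge s(x')$, then $z'\in D(x')$.

### 2.4 The Most Dangerous Luminosity

The arguments of this subsection use only (P1)–(P3) and the regularity of the equations of motion.

**Lemma.** For every history, $\bar\Theta(x)=\max_{D(x)}\Theta$ is non-increasing as long as the state is bound.

*Proof.* Suppose $\bar\Theta(\tau_2)>\bar\Theta(\tau_1)$ with $\tau_1<\tau_2$. By continuity we may choose $\tau_2$ so that $\bar\Theta(\tau_2)$ is the maximum of $\bar\Theta$ on $[\tau_1,\tau_2]$. Let $P=(R,a)$ be a point where $\Theta$ attains its maximum on $D(x(\tau_2))$, and put

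$$Y(\tau)=m(\tau)\,\Theta(P)-\alpha(P)-s(\tau).$$

By (2.12), $\dot Y=\big(\Theta(P)-\Theta(x(\tau))\big)\dot m\le0$ on $[\tau_1,\tau_2]$. Since $Y(\tau_2)\ge0$, we have $Y\ge0$ on the whole interval.

Consider the set of times in $[\tau_1,\tau_2]$ at which $(m(\tau),P)\in D(x(\tau))$. It contains $\tau_2$, it is closed by (D1), and it is open by (D2). Hence it contains $\tau_1$. Then $\bar\Theta(\tau_1)\ge\Theta(P)=\bar\Theta(\tau_2)$, a contradiction. ∎

Fix a bound initial state $x_0$, with mass $m_0$ and $s=s_0$. Let $P_0=(R_0,a_0)$ maximize $\Theta$ on $D(x_0)$, with maximum $\Theta_0$. For a static $x_0$, the point $P_0$ is simply the initial $(R,a)$.

Because $\Theta_a>0$, the point $P_0$ lies on the orbit of $x_0$, and $s_a\le0$ there. If $x_0$ is not static, then $s_a<0$ at $P_0$, since there $\nabla s$ is nonzero and parallel to $\nabla\Theta$.

A burst emitted at $P_0$ produces the states

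$$x_b(m)=(m,P_0),\qquad s(x_b(m))=s_0-\Theta_0(m_0-m). \tag{2.13}$$

At fixed $P_0$, the derivative $s_a$ increases strictly with $m$. Therefore

$$v<0\ \text{ at } x_b(m)\ \text{ for } m<m_0. \tag{2.14}$$

Define the critical mass

$$m_c=\inf\{m':\ x_b(m)\text{ is a bound state for all }m\in[m',m_0]\}. \tag{2.15}$$

By (D1), $m_c<m_0$.

**Theorem 1.**

(a) For every history, the solution starting at $x_0$ exists and satisfies $x(\tau)\in D\big(x_b(m(\tau))\big)$ as long as $m(\tau)>m_c$. If $m$ stays above some $m_1>m_c$, the solution is global and remains in a compact set of bound states.

(b) This bound is optimal, even for faint emission. Given $m_1\in(m_c,m_0)$, $\epsilon>0$ and a neighbourhood $\mathcal U$ of $x_b(m_1)$, some smooth history with $0\le\ell\le\epsilon$ takes $x_0$ into $\mathcal U$.

*Proof.* (a) The inclusion holds at $\tau=0$, and by (D1) it is a closed condition while $m>m_c$. Suppose it holds up to some time. The state then remains bound a little longer, so the Lemma gives $\Theta(x(\tau))\le\Theta_0$. Since $\dot m\le0$, integrating (2.12) yields

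$$s(\tau)\ge s_0-\Theta_0\big(m_0-m(\tau)\big)=s\big(x_b(m(\tau))\big).$$

By (D2) the inclusion persists. The union of the sets $D(x_b(m))$ over $m\in[m_1,m_0]$ is compact, which gives the statements on existence.

(b) We use pulses $\ell=\epsilon\chi((\tau-\tau_j)/t)$, where $\chi$ is a fixed smooth bump on $[0,1]$ with $0\le\chi\le1$.

If $x_0$ is static, a very short pulse makes $v<0$ by (2.7) and changes $(m_0,P_0)$ arbitrarily little. The new burst states are still bound down to mass $m_1$, and the last of them lies in $\mathcal U$. So we may assume that $x_0$ is not static. Then $s_a<0$ at $x_b(m)$ for all $m\in[m_1,m_0]$.

Let $Z=s-s(x_b(m))$, which is non-negative by (a). If $Z$ is small, the implicit function theorem and (D2) show that the free orbit of the shell passes through a point $(R_0,a_0+O(Z))$. The orbit is periodic, so we can wait until the shell reaches this point.

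There we emit a pulse that lowers $m$ by $\Delta=(m_0-m_1)/N$. Its duration is $O(\Delta)$, because $B+v$ is bounded below on compact sets. During the pulse $\Theta=\Theta_0+O(Z+\Delta)$, so (2.12) gives

$$Z_{j+1}\le Z_j+c\,\Delta\,(Z_j+\Delta),\qquad Z_0=0.$$

The constant $c$ depends on $\epsilon$ but not on $N$. Hence $Z_j\le\Delta\,e^{c(m_0-m_1)}$ for all $j\le N$. For large $N$ the construction can therefore be completed, and the shell finally passes through $(m_1,R_0,a_0+O(\Delta))\in\mathcal U$. ∎

By (a) and (D1), every stable static solution is nonlinearly stable. If the initial perturbation and the radiated energy are small, the shell stays close to it forever, whatever the peak luminosity.

### 2.5 The Collapse Threshold for de Sitter Gravastars

Let $\lambda>0$ and $w>0$. For $m<m_*$, Proposition 1 and (P3) show that $W$ decreases on $(2m,R_u)$, increases on $(R_u,R_s)$, and then decreases to zero. Put $s_u(m)=W(R_u(m),m)$. The bound states are exactly those with

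$$m<m_*,\qquad R>R_u(m),\qquad s>s_u(m).$$

The function $s_u$ is given in parametric form by

$$m=\tfrac12R(1-B^2),\qquad s_u=R^{\kappa+1}(A-B)^2,\qquad \lambda R^2=1-A^2,$$

where $1/\kappa<B<B_*$ and $A$ is the positive root of $(\kappa+3)A-2/A=\kappa B+1/B$.

**Theorem 2.** For any bound initial state, $m_c$ is the largest root in $(a_0,m_0)$ of

$$\Theta_0\,(m-a_0)=s_u(m). \tag{2.16}$$

The energy $E_c=m_0-m_c$ is the exact threshold for collapse:

(a) If the total radiated energy is less than $E_c$, the solution is global, no horizon forms, and the shell approaches a static or periodic non-radiating orbit.

(b) For every $\epsilon>0$, some smooth, compactly supported history with $0\le\ell\le\epsilon$ radiates less than $E_c+\epsilon$ and produces a black hole.

*Proof.* The left side of (2.16) is $s(x_b(m))$. It exceeds $s_u$ at $m_0$ and vanishes at $a_0>0$, so a largest root exists. Above this root $R_0\ne R_u(m)$, because a state at radius $R_u$ has $s\le s_u$. By continuity $R_0>R_u(m)$, so $x_b(m)$ is bound. At the root it is not bound. The root is therefore $m_c$.

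(a) By Theorem 1 the solution is global and stays in a compact set of states. Hence $1-2m/R$ and $\dot u$ are bounded below by positive constants, and so is $f$ in the interior. Thus $u\to\infty$ and all outgoing radial light rays escape. Both $m$ and $s$ decrease monotonically to limits, and the state approaches the orbit with those values.

(b) *Step 1: the root is simple.* At a static solution $s_R=s_a=0$. Therefore $s_u'(m)=\Theta_u(m)$, the value of $\Theta$ at the unstable solution $(R_u,a_u)$. Since $m_c$ is the largest root, $\Theta_0\ge\Theta_u(m_c)$. We claim that

$$\Theta_0>\Theta_u(m_c). \tag{2.17}$$

From (2.11),

$$R\,\partial_R\ln\Theta=\kappa-\varphi,\qquad \varphi=\frac{3\lambda R^3}{2a-\lambda R^3}+\frac{R}{R-2a}. \tag{2.18}$$

With $z=2a/R$ and $\beta=4\lambda a^2$, we have $\varphi=3\beta/(z^3-\beta)+1/(1-z)$. This is strictly convex in $z$ on $(\beta^{1/3},1)$. So, for fixed $a$, the function $\Theta(\cdot,a)$ has at most two critical points. By Rolle's theorem, two distinct critical points cannot have the same value of $\Theta$.

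Suppose that $\Theta_0=\Theta_u(m_c)$. Then (2.11) and (2.16) give $a_u=a_0$. The radius $R_u$ is a critical point of $\Theta(\cdot,a_0)$, because $s_R=0$ there. So is $R_0$: otherwise a nearby point $(R,a_0)$ would have larger $\Theta$, hence larger $s$, and would lie in $D(x_0)$. It follows that $R_u=R_0$. Then $x_b(m_c)$ is static, contradicting (2.14). This proves (2.17).

*Step 2: crossing the barrier.* At $x_b(m_c)$ we have $v<0$, $s=s_u(m)$ and $\Theta>s_u'(m)$. Emit a pulse with $\ell\le\epsilon$, so short that both inequalities persist and less than $\epsilon/2$ is radiated. Since

$$\frac{d}{d\tau}\big(s-s_u(m)\big)=(\Theta-s_u')\,\dot m,$$

the pulse ends with $s<s_u(m)$, $v<0$ and $m>m_c-\epsilon$. These conditions are open, so the same pulse achieves them from every state in some neighbourhood $\mathcal U$ of $x_b(m_c)$. This neighbourhood contains $x_b(m_1)$ for $m_1$ slightly above $m_c$. By Theorem 1(b), it can be reached from $x_0$ with $\ell\le\epsilon$.

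*Step 3: collapse.* Set $\ell=0$ afterwards. Then $W>s$ on the closed interval from $2m$ to the present radius, so $v$ stays negative and bounded away from zero. The shell crosses the future horizon $R=2m$ of the final Schwarzschild exterior in finite proper time. ∎

Thus no positive bound on the luminosity alone protects a gravastar, but a bound on the radiated energy does.

### 2.6 The Size of the Threshold

Let $x_0$ be a stable static de Sitter gravastar, with values $A_0$, $B_0$ and compactness $C_0=2m_0/R_0=1-B_0^2$. Define

$$e=\frac{E_c}{m_0},\qquad e_0=\frac{m_0-a_0}{m_0}=\frac{B_0(A_0-B_0)}{C_0},\qquad c_\kappa=\frac{(1-\kappa^{-1})^2}{(1-\kappa^{-2})^{\kappa+1}}.$$

**Theorem 3.** The critical fraction satisfies

$$0<1-\frac{e}{e_0}<c_\kappa\,\frac{[(1-e)\,C_0]^{\kappa+1}}{(A_0-B_0)^2}. \tag{2.19}$$

Moreover, there is $\delta(w)>0$ such that, on the whole stable branch,

$$\delta(w)\le\frac{E_c}{m_0}<\frac{3}{6+4w}. \tag{2.20}$$

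The upper value is approached as $C_0\to0$.

*Proof.* Equation (2.16) says that $1-e/e_0=s_u(m_c)/s_0$, where $s_0=R_0^{\kappa+1}(A_0-B_0)^2$. The radius $2m/(1-\kappa^{-2})$ lies in $(2m,R_s)$, an interval on which $s_u$ is the minimum of $W$. At this radius $B=1/\kappa$ and $A<1$. Hence $s_u(m)<c_\kappa(2m)^{\kappa+1}$, which gives (2.19).

*Upper bound.* The equation $\mathcal E=0$ can be rearranged as

$$3-(\kappa+5)\,e_0=\frac{2B_0}{C_0}\Big[\Big(B_0+\frac1{B_0}\Big)-\Big(A_0+\frac1{A_0}\Big)\Big].$$

Since $B_0<A_0<1$, the right side is positive and at most $2(1-B_0)^2/C_0=O(C_0)$. So $e<e_0<3/(\kappa+5)=3/(6+4w)$, and $e_0$ tends to this value as $C_0\to0$. In that limit $A_0-B_0\sim3C_0/(\kappa+5)$. The right side of (2.19) is then $O(C_0^{4w})$, so $e$ has the same limit.

*Lower bound.* By (2.17), $e$ is a continuous positive function of $m_0\in(0,m_*)$, and we have just found its limit at $0$. It suffices to find $m_\sharp<m_*$ such that $m_c\le m_\sharp$ for all $m_0$.

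A stable static solution is a maximum of $s$ in $(R,a)$, with negative definite Hessian $H$. Differentiating $m\nabla\Theta=\nabla\alpha$ along the stable branch gives

$$\frac{d\Theta}{dm}=-\nabla\Theta\cdot H^{-1}\nabla\Theta>0.$$

Hence $\Theta_0<\Theta_*$, where $\Theta_*$ is the value at $B_*$. Also $d\Theta/dB\le0$ at $B_*$ along the static sequence.

Suppose that $d\Theta/dB=0$ at $B_*$. Since $\Theta_R=0$ and $\Theta_a>0$, this gives $da/dB=0$. At $B_*$ we also have $dm/dB=0$, and so $dR/dB\neq0$ because $R=2m/(1-B^2)$. The static sequence obeys

$$\varphi=\kappa,\qquad \partial_a\ln\Theta=\frac1{m-a}.$$

Differentiating these two equations at $B_*$ and using (2.18) gives $\varphi_R=\varphi_a=0$. But (2.18) also gives

$$R\varphi_R+a\varphi_a=\frac{12a\lambda R^3}{(2a-\lambda R^3)^2}>0,$$

a contradiction.

Thus $d\Theta/dB<0$ at $B_*$, and $\Theta_u(m)>\Theta_*$ on some interval $(m_\sharp,m_*)$. By (2.17), $\Theta_u(m_c)<\Theta_0<\Theta_*$. Therefore $m_c\le m_\sharp$. ∎

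The lower bound is not what a frozen potential would suggest. The well becomes arbitrarily shallow as $m_0\to m_*$, and yet a finite fraction of the mass must be radiated before collapse is possible.

As an example, take a stiff shell ($w=1$) with $C_0=9/25$. Then $B_0=4/5$, $A_0=(21+\sqrt{1465})/64$ and $e_0=0.2803\ldots$. Inequality (2.19) implies $1-e/e_0<0.112\,(1-e)^6$. Using it once gives $e>0.248$, and using it again gives

$$0.274<E_c/m_0<0.281.$$

### 2.7 Radiating Anti-de Sitter Gravastars

**Proposition 2.** For $\lambda<0$, stable static solutions exist if and only if $-3/2<w<-1$, that is, $2<\gamma<5/2$.

*Proof.* Now $A>1>B$. The equation $\mathcal E=0$ reads

$$(\kappa+5)(A-B)=2A+\frac2A+\frac1B-5B>0,$$

so static solutions require $\kappa>-5$.

Let $\kappa\ge-3$. Then $h>0$, and we claim that $B^{-2}>\kappa$. This is clear for $\kappa\le1$. For $\kappa>1$, the condition $A>1$ forces $\kappa B+1/B>\kappa+1$, that is, $B<1/\kappa$. Both terms of $R\mathcal E_R$ in (2.8) are therefore positive, and every static solution is unstable.

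Let $-5<\kappa<-3$. At $B=1$, the equation $\mathcal E=0$ has the root $A=-2/(\kappa+3)>1$. There $\partial\mathcal E/\partial A=h=2/A^2-2/A<0$. The root thus continues to $B$ slightly below $1$, where $m>0$ and (2.8) gives $\mathcal E_R<0$. ∎

Theorem 1 applies to these gravastars.

Propositions 1 and 2 also settle the range of $\eta$ asked for in [12]. With $m>0$ and (2.4) satisfied, the potential used there has a stable point exactly for $\eta<0$ in the de Sitter case and for $2<\eta<3$ in the AdS case.

The four AdS examples of [12] lie outside this range. Each has $M/R>A$; in the first, $M/R\approx2.4$ and $A\approx1.6$. They solve the squared junction condition but not (2.4).

## 3 Anisotropic Interior

### 3.1 Gravastar Model for Anisotropic Interior Case

As in [6, 12], we now take the interior to be a prescribed smooth static background,

$$ds_i^2=-e^{2\psi}f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2\bar m}{r}>0,$$

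with $\bar m'=4\pi r^2\rho$ and $f\psi'=4\pi r(\rho+p_r)$.

The angular junction condition does not involve $\psi$, so (2.4) is unchanged. It replaces Eq. (3.7) of [12]. The interior $K^\tau{}_\tau$ gains the term $\psi'A$, so the right side of (2.5) gains $-\psi'A$. The energy balance then contains the interior flux [6, 7]:

$$\dot M=-\frac{2wMv}{R}-R\psi'Av-\ell. \tag{3.1}$$

Since $Rf'/2+Rf\psi'=\bar m/R+4\pi R^2p_r$, equation (2.7) holds as written. Equations (2.9) and (2.10) are also unchanged.

### 3.2 Confinement for Arbitrary Luminosity

**Theorem 4.** For every such interior and every $w$, properties (P1)–(P3) hold with

$$s=R^{4w}e^{\psi}M^2+2\int_{r_0}^Rr^\kappa e^\psi\psi'\,(m-\bar m)\,dr, \tag{3.2}$$

$$\Theta=\frac{4R^\kappa e^\psi(a-\bar m)}{R-2a}+2\int_{r_0}^Rr^\kappa e^\psi\psi'\,dr, \tag{3.3}$$

where $r_0>0$ is any fixed radius. Consequently, Theorem 1 holds for this interior.

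*Proof.* Squaring (2.4) gives $MA=m-\bar m+M^2/(2R)$. Equation (3.1) therefore becomes linear in $M^2$ and $m$:

$$\frac{d(M^2)}{d\tau}=-\Big[\Big(\frac{4w}R+\psi'\Big)M^2+2R\psi'(m-\bar m)\Big]v-2M\ell.$$

When (3.2) is differentiated, all terms proportional to $v$ cancel. What remains is

$$\dot s=-2R^{4w}e^\psi M\ell+2\dot m\int_{r_0}^Rr^\kappa e^\psi\psi'\,dr.$$

By (2.3) and (2.9), $-2M\ell=\dot m\,M^2/(m-a)$. With (2.10), this gives $\dot s=\Theta\dot m$. Equation (2.10) also shows that $s$ is affine in $m$ at fixed $(R,a)$, with slope $\Theta$. Clearly $\Theta_a>0$. This proves (P1).

The integral term in (3.2) does not depend on $v$. So (P2) holds as before, with $W_\infty$ equal to that term.

At $v=0$, the same expression for $MA$ gives

$$W_R=2R^{4w}e^\psi M\Big(M_R+\frac{2wM}R+R\psi'A\Big).$$

Here $M_R=A-B+RA_R-RB_R$, and

$$RA_R+R\psi'A=\frac{1-A^2+8\pi R^2p_r}{2A},\qquad RB_R=\frac{1-B^2}{2B}.$$

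The bracket thus equals $\mathcal E/2$, which proves (P3). ∎

### 3.3 Dark and Phantom Interior Case

The TMW interior [6] has $p_r=\omega\rho$ and, with $b>0$,

$$y\equiv\frac{2\bar m}{r}=\frac{br^2}{1+2br^2},\qquad e^{2\psi}=\Big(\frac{1+2br^2}{\sqrt{1+br^2}}\Big)^{1+\omega},\qquad 8\pi r^2p_r=\omega\,y(3-4y).$$

**Proposition 3.** Let $\omega<0$. Stable static solutions exist if and only if $w>0$. For $w\le0$, no history allows the shell to remain static or to bounce.

*Proof.* For $w\le0$, the proof of Proposition 1(a) applies, since it uses only $f\le1$ and $p_r\le0$.

Let $w>0$ and $C=2m/R$. Expanding (2.7) for small $y$ and $C$ gives

$$\mathcal E=2w(C-y)+3\omega y+O\big((C+y)^2\big).$$

By the implicit function theorem, for all small $y$ there is a zero with $C=\big(1-3\omega/(2w)\big)y+O(y^2)$. It has $C>y$, so $M>0$. At fixed $m$ we have $R\,\partial_RC=-C$ and $R\,\partial_Ry=2y(1-2y)$. Hence, at this zero,

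$$R\,\mathcal E_R=-3(2w-3\omega)\,y+O(y^2)<0.\qquad∎$$

### 3.4 The Possible Scenarios

The table collects the results.

| Interior | Stable gravastars exist exactly for | Behaviour under arbitrary emission |
|---|---|---|
| de Sitter | $\gamma<1$ | Optimal confinement for $m>m_c$; collapse possible just below $m_c$ |
| Anti-de Sitter | $2<\gamma<5/2$ | Optimal confinement for $m>m_c$ |
| TMW with $\omega<0$ | $\gamma<1$ | Optimal confinement for $m>m_c$ |

## 4 Conclusion

We have analysed radiating thin-shell gravastars without prescribing their luminosity. The key is a first integral of the free motion that is affine in the Bondi mass along a burst. It implies that no emission history excites the shell more than one well-timed burst, and that faint pulses can reproduce the effect of that burst.

For a de Sitter core, equation (2.16) gives the exact energy needed for collapse. For stable static gravastars, this energy is a fraction of the mass that stays bounded away from zero. The fraction is always below $3/(6+4w)$, which equals $3/10$ for a stiff shell, and this constant is sharp.

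The results have limits. The equation of state is linear, and the histories that attain the threshold are not derived from a microscopic emission mechanism. For AdS and TMW cores we have not determined the fate of the shell below $m_c$. Finally, all statements concern spherical motion. They do not exclude non-radial instabilities, such as those found for shells with a flat interior [16].
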